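\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize]{cleveref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{definition}

\newcommand{\adj}{\mathsf{adj}}
\newcommand{\dg}{\mathsf{deg}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title{Tight Cell-Probe Bounds for Accessible Hereditary Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph from a class with $n^{cn}$ labeled members can be written down in $O(n\log n)$ bits. For interval graphs and many other familiar classes, this much space also supports adjacency and degree queries in constant time, under the user's own vertex labels. We determine how far this extends to hereditary classes in general.
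\begin{itemize}
\item For all $c>1$ and $0<\tau<1$, there is a hereditary class with at most $n^{cn}2^{O(n)}$ labeled graphs on which adjacency queries with $t=n^{\tau}$ cell probes require $\tilde\Omega(\min\{n^{2-1/c},\,n^2/t\})$ bits.
\item Every hereditary class of that size has a data structure for adjacency and degree that meets this bound up to logarithmic factors. For $\tau>1/c$ the bounds agree up to a constant factor, at $\Theta(n^2\log n/t)$ bits.
\item For all $s\ge2$ and $\tau<1$, there is a subgraph-closed class whose information-theoretic minimum is at most $n\log n+O(n)$ bits, and whose optimal space is $sn\log n\pm O(n)$ bits for every query time from a constant up to $n^{\tau}$.
\end{itemize}
Thus the data-structure form of the implicit graph conjecture is false, and succinct space can be almost a factor $n$ slower than linear space. The hard classes are obtained by the probabilistic method and are not explicit.
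\end{abstract}

\section{Introduction}\label{sec:intro}

An object drawn from a universe of size $U$ has an encoding of $\lceil\log U\rceil$ bits (all logarithms are binary). The theory of compressed data structures asks how much space must be added before queries become fast. A structure uses \emph{linear} space if it takes $O(\log U)$ bits, and is \emph{succinct} if it takes $(1+o(1))\log U$ bits. For graphs, this question has mostly been answered one class at a time, and the answers have been favorable. Examples include trees and planar graphs~\cite{Jac89}, separable graphs~\cite{BBK03,BF10}, and interval graphs~\cite{ACJS21}.

Chakraborty, Engels, Jo and Liu~\cite{CEJL23} drew attention to classes whose universe has size about $n^n$. In this range, a table translating the user's vertex labels into internal ones is as large as the graph itself. They call a structure \emph{accessible} if it works directly with the user's labels. For interval graphs under one natural labeling, they show that supporting adjacency and degree with $t$ probes costs $n/(\log n)^{O(t)}$ bits beyond the minimum. They also point to two broader difficulties: lower bounds for graph classes in this range were missing, and it is hard to separate succinct space from linear space. Their theorem concerns a lower-order term of the space, so it leaves open whether fast queries can force the leading term to grow.

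The question about the leading term is an old one. The \emph{implicit graph conjecture}~\cite{KNR92,Spi03} asserted that, in every hereditary class with $n^{O(n)}$ labeled graphs, the vertices can be given $O(\log n)$-bit codes from which adjacency is decided. An array of such codes is an accessible structure with $O(n\log n)$ bits and $O(1)$ probes. Hatami and Hatami~\cite{HH22} refuted the conjecture, but their theorem does not exclude such structures, because a data structure may share tables among the vertices. Sharing can matter. For instance, distances in trees need codes of $\Theta(\log^2n)$ bits~\cite{GPPR04}, while a lowest-common-ancestor structure reports them in constant time from $O(n\log n)$ bits. This leads to the questions of this paper. \emph{Does every hereditary class with $n^{O(n)}$ graphs have a small and fast data structure? If not, what is the best trade-off between time and space that the size of the universe guarantees?}

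\subsection{Our Set-up}\label{sec:setup}

Let $[n]=\{1,\dots,n\}$, and let $N(v)$ be the set of neighbors of a vertex $v$. The query $\adj(u,v)$ asks whether $u\in N(v)$, and $\dg(v)$ asks for $|N(v)|$. A \emph{class} $\cC$ is a set of graphs closed under isomorphism. It is \emph{hereditary} if it is also closed under taking induced subgraphs. We write $\cC_n$ for the set of its graphs with vertex set $[n]$.

\begin{definition}
Let $c\ge1$ be a real number. A class $\cC$ is \emph{$c$-factorial} if it is hereditary and $|\cC_n|\le n^{cn}2^{O(n)}$.
\end{definition}

The $1$-factorial classes are usually called \emph{small}, and include forests and planar graphs. Interval graphs are $2$-factorial, since each vertex is described by two endpoints in $[2n]$.

An \emph{accessible} structure for $\cC$ stores any given $G\in\cC_n$ and answers queries about $G$. Its information-theoretic minimum is $\log|\cC_n|$ bits. A \emph{relabeling} structure may instead answer queries about an isomorphic copy of $G$ of its own choice. We work in the cell-probe model~\cite{Yao81}, with a fixed word size $w=\Theta(\log n)$. Hidden constants may depend on the class and on the parameters $c,s,\tau,\varepsilon$, and $n$ is assumed to be sufficiently large.

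\subsection{Our Contribution}\label{sec:contribution}

Our first result is a polynomial lower bound on space that persists for polynomially many probes.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Let $c>1$, $0<\tau<1$ and $t=\lfloor n^{\tau}\rfloor$. There is a $c$-factorial class for which every structure, accessible or relabeling, that answers $\adj$ with $t$ probes uses
\[
\begin{cases}
\Omega(n^{2-1/c})\text{ bits} & \text{if }\tau<1/c,\\
\Omega(n^{2-1/c}/\log n)\text{ bits} & \text{if }\tau=1/c,\\
\Omega(n^{2}\log n/t)\text{ bits} & \text{if }\tau>1/c.
\end{cases}
\]
\end{restatable}

The next theorem shows that no $c$-factorial class is substantially harder.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
Let $c>1$. Every $c$-factorial class has accessible structures for $\adj$ and $\dg$ with each of the following costs:
\begin{enumerate}[label=(\roman*)]
\item $O(1)$ probes and $O(n^{2-1/c+\varepsilon})$ bits, for any fixed $\varepsilon>0$;
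\item $O(\log\log n)$ probes and $O(n^{2-1/c}\log^3 n)$ bits;
\item $O(t)$ probes and $O(n^2\log n/t)$ bits, for any integer $1\le t\le n$.
\end{enumerate}
\end{restatable}

So the optimal exponent of the space, for $n^\tau$ probes and the worst $c$-factorial class, is
\[
2-\max\{1/c,\ \tau\}.
\]
The curve is flat at first: allowing $n^{1/c}$ probes in place of $\log\log n$ saves at most a polylogarithmic factor. After that point, space is inversely proportional to time. For example, a class of about the same size as the labeled interval graphs can require $\Omega(n^{3/2})$ bits with $n^{0.49}$ probes. For large $c$, a class encodable in $O(n\log n)$ bits can require almost the space of the adjacency matrix. We know of no earlier cell-probe bound of $\omega(n\log n)$ bits for adjacency in a hereditary class of size $n^{O(n)}$.

\Cref{thm:lower} also shows how early the implicit graph conjecture fails polynomially. Let $1<c<2$ and take $\tau\in(1-1/c,1/c)$. An array of vertex codes of length $L\le n^{1-1/c}$ has $O(nL)$ bits and is queried with fewer than $n^\tau$ probes. Hence the class of \cref{thm:lower} needs $L=\Omega(n^{1-1/c})$. In contrast, Sylvester, Zamaraev and Zhukovskii~\cite{SZZ26} recently showed that $L=O(\log^2n)$ suffices when $c=1$.

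That result puts small classes within a logarithmic factor of $n\log n$ bits, so for them the interesting question is the one about succinctness.

\begin{restatable}{theorem}{thmsmall}\label{thm:small}
Let $s\ge2$ be an integer and let $0<\tau<1$. There is a subgraph-closed class $\cC$ with $2^{O(n)}$ non-isomorphic $n$-vertex graphs, and hence with $\log|\cC_n|\le n\log n+O(n)$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every accessible structure that answers $\adj$ with at most $n^\tau$ probes uses at least $sn\log n-O(n)$ bits. For relabeling structures the bound is $(s-1)n\log n-O(n)$ bits.
\item There is an accessible structure that answers $\adj$ and $\dg$ in $O(1)$ time and uses $sn\log n+O(n)$ bits.
\end{enumerate}
\end{restatable}

For this class, accessible structures take constant time in linear space and more than $n^\tau$ time in succinct space. The gap is close to the largest possible, because $O(n)$ probes read the whole optimal encoding. The second bound in (i) shows that having $2^{O(n)}$ members does not by itself yield the fast $O(n)$-bit structures known for separable classes~\cite{BBK03}. In \cref{sec:interval} we obtain a similar separation for interval graphs themselves, when the user may choose the labeling convention.

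These results have two limitations. First, the hard classes are not explicit. We prove nothing new about a specific class such as unit disk graphs, nor about the particular labeling of interval graphs studied in~\cite{CEJL23}. Second, for $\tau\le1/c$ the upper and lower bounds differ by a polylogarithmic factor.

\subsection{Previous Techniques}\label{sec:previous}

Known lower bounds for explicit succinct problems compress a hypothetical data structure. They erase cells whose contents can be recovered~\cite{GM07,Gol09}, or they publish cells in rounds until no probes remain~\cite{PV10,CEJL23}. The redundancy bounds obtained this way become $o(\log U)$ as soon as $t$ is unbounded.

For larger space, the standard tools are communication complexity~\cite{MNSW98} and cell sampling~\cite{Lar12}. These appear unsuited to our problem. In a $c$-factorial class, any $k$ adjacency queries can be answered by naming their endpoints and receiving the induced subgraph, which has $O(k\log k)$ bits. This costs about as much communication as $O(1)$ probes per query into a table of $O(n)$ cells.

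We therefore count query algorithms, as Miltersen~\cite{Mil93} did to show that most static problems are hard. A random problem has no hereditary structure, and the task is to place one inside a hereditary class of prescribed size. Hatami and Hatami~\cite{HH22} did this for vertex codes, by taking the hereditary closure of many independent sparse random graphs. Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii adapted their method to subgraph-closed classes~\cite{BDSZZ24b} and to small classes~\cite{BDSZZ24a}. In particular, they found for each $s$ a small class with no codes of length $s\log n$. Our lower bounds follow this plan, and the class in \cref{thm:small} is a variant of theirs. The new ingredient in \cref{thm:lower}, which makes it tight for every $c$, is a single random graph that contains all the hard instances.

For the upper bounds we use orderings with few alternations, due to Chazelle and Welzl~\cite{CW89} and applied to hereditary classes by Alon~\cite{Alo22}. Our bound on the number of neighborhoods extends an argument that Bonnet, Duron, Sylvester and Zamaraev~\cite{BDSZ25} gave for $c=1$. These techniques are not new, and we include the short proofs in order to obtain the exact exponent.

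\section{Technical Overview}\label{sec:overview}

A query algorithm with $t$ probes has a description of about $2^{tw}$ bits, and with $S$ bits of memory it can represent at most $2^S$ graphs. Suppose we draw somewhat more than $2^{tw}$ graphs at random from a set $\cR$. Then no such algorithm can store all of them in noticeably fewer than $\log|\cR|$ bits. We call the drawn graphs \emph{generators}. We want $\cR$ to be large, while the generators, over all values of $n$ together, have only $k^{ck}2^{O(k)}$ labeled induced subgraphs on $k$ vertices.

\subsection{The Issue with Independent Generators}

Let $K\approx tw$. When $k\ge K$, the name of a generator costs only $O(k)$ bits. When $k<K$, the name is too expensive, so the generators must share their $k$-vertex subgraphs. In~\cite{HH22} this is ensured by requiring all such subgraphs to be sparse.

The following informal calculation shows what this loses. A random graph of edge density $n^{-\theta}$ has subgraphs with $k=n^\kappa$ vertices and about $\frac{1-\kappa}{\theta-\kappa}k$ edges, for $\kappa<\theta$. Independent generators contain different subgraphs of this kind. To keep their number below $k^{ck}$ up to $\kappa=\tau$, one needs $\theta\ge\tau+(1-\tau)/c$. This is larger than the value $\max\{\tau,1/c\}$ that we are aiming for.

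\subsection{Towards a Common Host}

We fix one random \emph{host} $H$ of density $p$, and take all generators to be spanning subgraphs of $H$. The set $\cR$ still has $2^{\Theta(pn^2)}$ members, but every subgraph of a generator now occurs in $H$. Although $H$ does contain dense subgraphs, it contains few different ones. A given graph with $k$ vertices and $m$ edges occurs with probability at most $n^kp^m$, which drops below $1$ by $m=ck$ when $p\le n^{-1/c}$. Each further edge multiplies the number of candidates by about $k$ and the probability by $p$. So for $k\le1/p$ the total stays at about $k^{ck}$. For $k>1/p$ we have $n\le k^c$, and can afford to list the vertices and name the generator. Taking $1/p\approx\max\{n^{1/c},tw\}$ gives both parts of the curve.

For $c=1$, a common host has only $O(n)$ edges, so its subgraphs carry only $O(n)$ bits. There we return to independent generators, of bounded degree. We show that their subgraphs on up to $n^{1-\gamma}$ vertices are nearly trees. The corresponding property is used in~\cite{BDSZZ24a} up to polylogarithmic size, with polynomially many generators. The longer range allows $2^{n^{1-\gamma}}$ generators, which is enough to defeat polynomially many probes.

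\subsection{Upper Bound Techniques}

In a $c$-factorial class, the neighborhoods cut out only $O((k\log k)^c)$ different subsets of any $k$ vertices. It follows that the columns of the adjacency matrix can be ordered so that the rows have $\tilde O(n^{2-1/c})$ runs in total, and we store the runs. For large $t$, we instead cut the matrix into $t\times t$ blocks. Heredity compresses each block to $O(t\log t)$ bits, and a query reads one whole block.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Terminology for cell-probe lower bounds.}
For each $n$, a structure consists of an encoder and a \emph{query algorithm}. The encoder maps a graph to a table with a fixed number of $w$-bit cells, and the space is the number of bits in this table. The query algorithm has one decision tree of depth at most $t$ for each query. An internal node holds a cell address and has one child for each of the $2^w$ possible contents. A leaf holds an answer. Both parts may depend arbitrarily on $n$ and on the class.

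The \emph{hereditary closure} of a set of graphs consists of all graphs isomorphic to an induced subgraph of a member. A \emph{subgraph} need not be induced, and a \emph{spanning} subgraph keeps all the vertices.

\begin{proposition}\label{prop:relabel}
A relabeling structure with $S$ bits and $t$ probes yields an accessible structure with $S+n\log n+O(n)$ bits and $t+O(1)$ probes.
\end{proposition}
\begin{proof}
Append an array that holds the internal label of each vertex in $\lceil\log n\rceil$ bits.
\end{proof}

\paragraph{Useful lemmas.}
We use the inequalities $\binom Mm\le M^m/m!\le(3M/m)^m$ and, for $1\le m\le M$, $\sum_{i\le m}\binom Mi\le(3M/m)^m$. There are at most $4^k$ non-isomorphic trees on $k$ vertices. By the Chernoff bound, a binomial variable with mean $\mu$ is below $\mu/2$ with probability at most $\exp(-\mu/8)$. We also need one standard data structure.

\begin{lemma}[Willard~\cite{Wil83}]\label{lem:pred}
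A set of $R$ integers from $[n^2]$, each with one associated bit, can be stored in $O(R)$ words so that the largest element not exceeding a given integer, and its bit, are found with $O(\log\log n)$ probes.
\end{lemma}

\section{The Lower Bounds}\label{sec:lower}

\thmlower*

The proof uses two lemmas. The first is Miltersen's counting argument~\cite{Mil93}, stated for graphs. We prove it in \cref{sec:hard}.

\begin{restatable}[Hard Family]{lemma}{lemhard}\label{lem:hard}
Let $\cR$ be a set of at least $2^{w+1}$ graphs on $[n]$, and let $J\ge tw+4\log n$ be an integer. Draw $2^J$ graphs from $\cR$ independently and uniformly. With probability at least $1/2$, every accessible structure that answers $\adj$ with $t$ probes on all the drawn graphs uses more than $\log|\cR|-1$ bits.
\end{restatable}

The second lemma supplies the hosts. We prove it in \cref{sec:host}.

\begin{restatable}[Common Host]{lemma}{lemhost}\label{lem:host}
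Fix $b>1$ and $\delta\ge0$, and let $\ell(x)=1+\delta\log x$. Let $K=K(n)\ge3$ be such that $p=p(n)=\ell(K)/K$ satisfies $1/n\le p\le n^{-1/b}$ for all large $n$. Then for all large $n$ there is a graph $H_n$ on $[n]$ with at least $pn^2/5$ edges, such that the following holds. If each $\cF_n$ is any set of at most $2^{K\ell(K)}$ spanning subgraphs of $H_n$, then the hereditary closure of $\bigcup_n\cF_n$ is $(b+\delta)$-factorial.
\end{restatable}

Only the size of $\cF_n$ is restricted. So any static problem with $K\ell(K)$-bit databases and $pn^2/5$ Boolean queries embeds into adjacency on a $(b+\delta)$-factorial class: assign an edge of $H_n$ to each query, and keep the edges whose answer is yes.

\begin{proof}[Proof of \cref{thm:lower}]
We choose the parameters of \cref{lem:host} so that $b+\delta=c$ and $K\ell(K)\ge3tw$.

If $\tau\le1/c$, take $b=c$, $\delta=0$ and $K=\max\{n^{1/c},3tw\}$. Then $p=1/K$ lies between $1/n$ and $n^{-1/c}$. We have $p=n^{-1/c}$ when $\tau<1/c$, and $p=\Theta(n^{-1/c}/\log n)$ when $\tau=1/c$.

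If $\tau>1/c$, take any $b\in(1/\tau,c)$, let $\delta=c-b>0$, and let $K=At$ for a constant $A\ge2$. Then $K\ell(K)\ge A\delta\tau\,t\log n$, which is at least $3tw$ when $A$ is large enough. Moreover $p=\Theta(\log n/t)$, which lies between $1/n$ and $n^{-1/b}$ because $1/b<\tau<1$.

In both cases, let $\cR_n$ be the set of all spanning subgraphs of $H_n$, so that $\log|\cR_n|\ge pn^2/5$. Apply \cref{lem:hard} to $\cR_n$ with $2t$ probes and $J=3tw$. We get a set $\cF_n\subseteq\cR_n$ of at most $2^{K\ell(K)}$ graphs on which every accessible $2t$-probe structure uses more than $pn^2/5-1$ bits. By \cref{lem:host}, the hereditary closure of $\bigcup_n\cF_n$ is $c$-factorial. It contains $\cF_n$, and substituting the values of $p$ gives the three bounds.

By \cref{prop:relabel}, a relabeling structure with $t$ probes becomes an accessible one with at most $2t$ probes and $O(n\log n)$ more bits. Since $pn^2=n^{1+\Omega(1)}$, the same bounds hold for it.
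\end{proof}

\subsection{Proving the Hard Family Lemma}\label{sec:hard}

\lemhard*

\begin{proof}
Consider structures with at most $\log|\cR|-1$ bits. After padding, we may assume that the table has exactly $\lfloor(\log|\cR|-1)/w\rfloor$ cells and that every query makes exactly $t$ probes. The number of cells is between $1$ and $n^2$.

There are fewer than $n^2/2$ queries. Each decision tree has fewer than $2^{tw+1}$ nodes, and each node holds one of at most $n^2$ values. So the logarithm of the number of query algorithms is at most
\[
\frac{n^2}{2}\cdot2^{tw+1}\cdot2\log n\ \le\ \frac{2^{tw}n^4}{2}\ \le\ 2^{J-1}.
\]

Fix a query algorithm. A table determines all the answers, so it represents at most one graph. There are at most $|\cR|/2$ tables. Hence the probability that every drawn graph is represented by some table is at most $2^{-2^J}$. By the union bound, this happens for some query algorithm with probability at most $2^{2^{J-1}-2^J}\le1/2$.
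\end{proof}

\subsection{Analysis of the Common Host}\label{sec:host}

\lemhost*

For $k\ge3$, let $m_k=\lceil b(k+2)\rceil$ and define
\[
M_k=(2k)^{m_k}\,2^{k\ell(k)}=k^{(b+\delta)k}\,2^{O(k)}.
\]
Call a graph on $[k]$ \emph{dense} if it has at least $m_k$ edges.

Let $n_0$ be a large constant. For each $n\ge n_0$, let $H_n$ be a random graph on $[n]$ in which each pair is an edge independently with probability $p(n)$. Let $X_k$ be the number of dense graphs on $[k]$ that are isomorphic to a subgraph of some $H_n$ with $K(n)\ge k$. Infinitely many hosts contribute to $X_k$, but their contributions are summable.

\begin{lemma}\label{lem:moment}
For every $k\ge3$, we have $\mathbb{E}[X_k]\le M_k$.
\end{lemma}
\begin{proof}
Fix $n\ge n_0$ with $K=K(n)\ge k$. There are at most $(k^2/2)^m/m!$ graphs on $[k]$ with $m$ edges. Each is isomorphic to a subgraph of $H_n$ with probability at most $n^kp^m$. Write $m=m_k+j$ and use $(m_k+j)!\ge m_k!\,j!$. The expected number of dense graphs on $[k]$ that occur in $H_n$ is then at most
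\[
\sum_{m\ge m_k}\frac{(k^2/2)^m}{m!}\,n^kp^m
\ \le\ n^kp^{m_k}\cdot\frac{(k^2/2)^{m_k}}{m_k!}\cdot\exp\!\left(\frac{k^2p}{2}\right).
\]
We bound the three factors in turn.
\begin{enumerate}[label=(\roman*)]
\item Since $p\le n^{-1/b}$ and $m_k\ge b(k+2)$, the first factor is at most $n^{-2}$.
\item Since $m_k\ge k$, the second is at most $(3k^2/(2m_k))^{m_k}\le(2k)^{m_k}$.
\item The function $\ell(x)/x$ is decreasing for $x\ge3$, so $kp=k\ell(K)/K\le\ell(k)$. The third factor is therefore at most $\exp(k\ell(k)/2)\le2^{k\ell(k)}$.
\end{enumerate}
The product is at most $M_k/n^2$. Summing over $n\ge n_0\ge2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of \cref{lem:host}]
By \cref{lem:moment} and Markov's inequality, the probability that $X_k>2^kM_k$ for some $k\ge3$ is at most $\sum_{k\ge3}2^{-k}=1/4$. The number of edges of $H_n$ has mean $p\binom n2\ge(n-1)/2$. By the Chernoff bound, it is below $pn^2/5$ with probability $\exp(-\Omega(n))$. These probabilities sum to at most $1/4$ when $n_0$ is large. We may therefore fix the hosts so that $X_k\le2^kM_k$ for all $k\ge3$, and every $H_n$ has at least $pn^2/5$ edges.

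Now let the sets $\cF_n$ be given, and let $G$ be a graph on $[k]$ in their hereditary closure. We may assume that $k$ is large enough that $m_k\le\binom k2$. The graph $G$ is determined by an integer $n$, a graph $F\in\cF_n$, and an injection $[k]\to[n]$ that identifies $G$ with an induced subgraph of $F$. At least one of three cases applies.
\begin{enumerate}[label=(\roman*)]
\item \emph{$G$ is not dense.} There are at most $\sum_{m\le m_k}\binom{\binom k2}{m}\le(2k)^{m_k}\le M_k$ such graphs.
\item \emph{$G$ is dense and $K(n)\ge k$.} Since $F$ is a subgraph of $H_n$, the graph $G$ is counted by $X_k$. There are at most $2^kM_k$ such graphs.
\item \emph{$K(n)<k$.} From $1/K\le p\le n^{-1/b}$ we get $n\le K^b<k^b$. There are at most $k^b$ choices of $n$. For each of them there are at most $2^{K\ell(K)}\le2^{k\ell(k)}=2^kk^{\delta k}$ choices of $F$, and at most $n^k\le k^{bk}$ injections.
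\end{enumerate}
Each case contributes at most $k^{(b+\delta)k}2^{O(k)}$ graphs.
\end{proof}

\subsection{Separating Succinct Space from Linear Space}\label{sec:small}

\thmsmall*

We prove (i) here, and (ii) in \cref{sec:upper}. Set
\[
d=2s,\qquad \gamma=\frac{1-\tau}{2},\qquad K=K(n)=\lfloor n^{1-\gamma}\rfloor,\qquad \lambda=\frac4\gamma\log(108d).
\]
Call a graph on $[n]$ \emph{thin} if its maximum degree is at most $d$, and every set of $k\le K$ vertices spans at most $k+\lambda k/\log n$ edges.

\begin{lemma}\label{lem:thin}
There are at least $2^{sn\log n-O(n)}$ thin graphs on $[n]$.
\end{lemma}
\begin{proof}
Let $h=\lfloor n/2\rfloor$. Let $G$ be the union of $d$ independent, uniformly random perfect matchings between $\{1,\dots,h\}$ and $\{h+1,\dots,2h\}$. If $n$ is odd, vertex $n$ is isolated. The maximum degree of $G$ is at most $d$.

One matching contains $i\le h/2$ given pairs with probability at most $(2/h)^i$. Summing over the ways of assigning pairs to matchings, $G$ contains $m\le h/2$ given pairs with probability at most $(2d/h)^m\le(6d/n)^m$.

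Fix $1\le k\le K$. Let $j=\lfloor\lambda k/\log n\rfloor+1$ and $m=k+j$, and note that $m\le h/2$ for large $n$. A set of $k$ vertices that violates thinness spans at least $m$ edges. The probability that such a set exists is at most
\[
\binom nk\binom{k^2}{m}\left(\frac{6d}{n}\right)^{m}
\le\left(\frac{3n}{k}\right)^{k}\left(\frac{18dk}{n}\right)^{k+j}
=(54d)^k\left(\frac{18dk}{n}\right)^{j}.
\]
For large $n$ we have $18dk/n\le n^{-\gamma/2}$. Also $j\ge\frac12(1+\lambda k/\log n)$. So the probability is at most
\[
(54d)^k\,n^{-\gamma/4}\,2^{-\gamma\lambda k/4}=2^{-k}n^{-\gamma/4}.
\]
Summing over $k$ shows that $G$ is thin with probability at least $1/2$.

A fixed graph of maximum degree at most $d$ has at most $d^h$ perfect matchings between the two sides. It therefore equals $G$ with probability at most $(d^h/h!)^d$. Hence the number of thin graphs is at least $\frac12(h!/d^h)^d=2^{sn\log n-O(n)}$.
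\end{proof}

\begin{proof}[Proof of \cref{thm:small}(i)]
For each large $n$, apply \cref{lem:hard} to the set of thin graphs, with $2\lfloor n^\tau\rfloor$ probes and $J=K$. This is allowed because $1-\gamma>\tau$. By \cref{lem:thin}, we obtain a set $\cF_n$ of at most $2^K$ thin graphs on which accessible structures with that many probes need $sn\log n-O(n)$ bits.

Let $\cC$ consist of all graphs in which every connected component is isomorphic to a subgraph of a member of $\bigcup_n\cF_n$. This class is subgraph-closed and contains every $\cF_n$. This gives the bound for accessible structures, and \cref{prop:relabel} gives the bound for relabeling ones.

It remains to count the graphs of $\cC$ up to isomorphism. Consider first a connected graph with $k\ge2$ vertices that is a subgraph of some $F\in\cF_n$.

Suppose that $k\le K(n)$. Since $F$ is thin and $k\le n$, the graph consists of a spanning tree and at most $1+\lambda k/\log k$ further edges. Over all $n$ together, the number of such graphs is at most
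\[
4^k\,(k^2)^{1+\lambda k/\log k}=4^k\,k^2\,2^{2\lambda k}=2^{O(k)}.
\]

Suppose instead that $k>K(n)$. Then $n<k^{1/(1-\gamma)}$, so there are $k^{O(1)}$ choices of $n$, and at most $2^k$ choices of $F$ for each. The vertex set of the subgraph is the set of vertices visited by a walk of length $2(k-1)$ in $F$, so it can be chosen in at most $nd^{2k}$ ways. It spans at most $dk/2$ edges, so the edge set can be chosen in at most $2^{dk/2}$ ways. The total is again $2^{O(k)}$.

Thus $\cC$ has at most $A^k$ connected graphs on $k$ vertices, for some constant $A$. An arbitrary graph on $k$ vertices is determined by a list of its components, and there are $2^{k-1}$ possible lists of sizes. So $\cC$ has at most $(2A)^k$ non-isomorphic graphs on $k$ vertices.
\end{proof}

\section{Data Structures for Hereditary Classes}\label{sec:upper}

We first bound the number of different neighborhoods on a set of vertices.

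\begin{lemma}\label{lem:traces}
Let $G$ belong to a $c$-factorial class $\cC$, and let $A$ be a set of $k\ge2$ vertices of $G$. Then there are $O((k\log k)^c)$ distinct sets of the form $N(v)\cap A$.
\end{lemma}
\begin{proof}
Fix $a\ge1$ such that $|\cC_i|\le(ai)^{ci}$ for all $i$, and let $m=k\lceil\log k\rceil$. The vertices of $A$ give at most $k$ sets. Suppose that the other vertices give $P$ distinct sets, and choose one representative vertex for each. If $P<2m$, we are done.

Otherwise, label $A$ with $1,\dots,k$ in a fixed way, and assign the labels $k+1,\dots,k+m$ to any sequence of $m$ distinct representatives. There are at least $(P/2)^m$ such sequences, and they induce distinct graphs in $\cC_{k+m}$. Therefore $(P/2)^m\le(2am)^{c(k+m)}$, that is,
\[
P\le2\,(2am)^{c}\,(2am)^{ck/m}.
\]
The last factor is $O(1)$, because $k/m\le1/\log k$ and $m\le k^2$.
\end{proof}

Define the \emph{distance} between two vertices $u$ and $v$ to be $|N(u)\triangle N(v)|$. The next lemma is an average-case form of the ordering theorem of Chazelle and Welzl~\cite{CW89}. The sampling step is due to Dudley~\cite{Dud78}.

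\begin{lemma}\label{lem:order}
Let $c>1$. The vertices of an $n$-vertex graph from a $c$-factorial class have an ordering $v_1,\dots,v_n$ with
\[
\sum_{i<n}|N(v_i)\triangle N(v_{i+1})|=O(n^{2-1/c}\log^2n).
\]
\end{lemma}
\begin{proof}
Take any $j\ge2$ vertices, and suppose that their smallest pairwise distance is $\Delta\ge1$. Sample $k=\lceil2(n/\Delta)\ln n\rceil$ vertices independently and uniformly. Two given vertices among the $j$ have the same neighbors in the sample with probability at most $(1-\Delta/n)^k\le n^{-2}$. So some sample distinguishes all $j$ vertices. It has at most $\min\{k,n\}$ distinct elements, and \cref{lem:traces} gives $j=O((k\log n)^c)$. Rearranging,
\[
\Delta=O(n\,j^{-1/c}\log^2n).
\]
This bound also holds trivially when $\Delta=0$.

Start with all $n$ vertices. While at least two remain, join a closest remaining pair by a link and discard one vertex of the pair. The links form a spanning tree of total length
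\[
\sum_{j=2}^nO(n\,j^{-1/c}\log^2n)=O(n^{2-1/c}\log^2n).
\]
List the vertices in a preorder of this tree. By the triangle inequality, the distances between consecutive vertices add up to at most twice its length.
\end{proof}

\thmupper*

\begin{proof}
In all three structures, we store the degrees in an array indexed by the user's labels. This takes $O(n\log n)$ bits, which is within each bound. It remains to support $\adj$.

For (i) and (ii), take the ordering from \cref{lem:order}, and store the position of each vertex in another array of $O(n\log n)$ bits. Arrange the columns of the adjacency matrix in this order, and concatenate the rows into a binary string $z$ of length $n^2$. Then $\adj(u,v)$ is one bit of $z$, whose index is found with $O(1)$ probes. Row $u$ changes value between columns $i$ and $i+1$ exactly when $u\in N(v_i)\triangle N(v_{i+1})$. Counting also the $n-1$ row boundaries, $z$ has $R=O(n^{2-1/c}\log^2n)$ runs.

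For (ii), store the first position and the value of each run using \cref{lem:pred}. This takes $O(R\log n)$ bits.

For (i), let $B=\lceil n^{\varepsilon/2}\rceil$ and $D=\lceil4/\varepsilon\rceil$. Pad $z$ to length $B^D$ by repeating its last bit, and place it on the leaves of a complete $B$-ary tree of depth $D$. Store the root, and every node whose leaves are not all equal. There are at most $R$ such nodes on each level. For each of its $B$ children, a stored node holds either a pointer to that child or the common value of the child's leaves. The space is $O(DRB\log n)=O(n^{2-1/c+\varepsilon})$ bits, and a query follows at most $D=O(1)$ pointers.

For (iii), split $[n]$ into $\lceil n/t\rceil$ blocks of at most $t$ consecutive labels. The union of two blocks, possibly equal, has $k\le2t$ vertices. After these are renumbered in increasing order, they induce a graph in $\cC_k$. For every pair of blocks, store the index of this graph in $\cC_k$ in a slot of a fixed length $O(t\log n)$. The space is $O((n/t)^2\,t\log n)=O(n^2\log n/t)$ bits. A query reads the one slot for the blocks of $u$ and $v$, which takes $O(t)$ probes.
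\end{proof}

\begin{proof}[Proof of \cref{thm:small}(ii)]
Every graph in the class of \cref{sec:small} has maximum degree at most $2s$. Join its vertices of odd degree to one auxiliary vertex, orient the edges along an Euler tour of each component, and delete the auxiliary vertex. Every vertex now has at most $s$ out-neighbors. Store them in $s$ fields of $\lceil\log n\rceil$ bits per vertex, filling unused fields with the vertex's own label. Store each degree in $\lceil\log(2s+1)\rceil$ bits. The total is $sn\log n+O(n)$ bits, and $\adj(u,v)$ is answered by inspecting the $2s$ fields of $u$ and $v$.
\end{proof}

\appendix

\section{Interval Graphs under a Labeling Chosen by the User}\label{sec:interval}

Chakraborty et al.~\cite{CEJL23} observe that the information-theoretic minimum depends on how the user labels the input, and they propose that the designer adapt to that choice. We show that this cannot always be done in succinct space with fast queries. A \emph{labeling convention} selects one graph on $[n]$ from each isomorphism class of $n$-vertex interval graphs. The universal interval representation of~\cite{CEJL23} shows that there are at most $n!$ such classes. Under any convention, the minimum is therefore at most $\log(n!)$ bits.

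\begin{proposition}
There are a constant $\eta>0$ and a labeling convention for interval graphs under which every accessible structure answering $\adj$ with at most $\eta n$ probes uses at least $2n\log n-O(n\log\log n)$ bits.
\end{proposition}

\begin{proof}
We use the fact that there are many labeled interval graphs (see~\cite{GP08}). Let $m=\lceil n/\log n\rceil$. Give each vertex $i\le m$ the interval $[i,i]$, and give every other vertex an arbitrary interval with endpoints in $[m]$. The interval of a vertex $v>m$ is determined by $N(v)\cap[m]$, so different choices give different graphs. The set $\cR$ of these graphs satisfies
\[
\log|\cR|\ge(n-m)(2\log m-1)=2n\log n-O(n\log\log n).
\]

Let $J=\lfloor(n\log n)/3\rfloor$, and choose $\eta$ so that $\eta nw+4\log n\le J$. Draw $2^J$ graphs from $\cR$ independently and uniformly. The probability that two of them are isomorphic is at most $2^{2J}\,n!/|\cR|=o(1)$. By \cref{lem:hard}, there is therefore an outcome in which the drawn graphs are pairwise non-isomorphic and need more than $\log|\cR|-1$ bits. Let the convention select these graphs from their classes, and choose arbitrarily in the other classes.
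\end{proof}

The leading term is optimal. Acan et al.~\cite{ACJS21} give a relabeling structure for interval graphs with $n\log n+O(n)$ bits and constant-time $\adj$ and $\dg$. By \cref{prop:relabel}, constant time is then possible with $2n\log n+O(n)$ bits under every convention.

\end{document}
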